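\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Rigid quotients of $L_p$]{Rigid quotients of $L_p$, graphs of large girth, and algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

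\begin{abstract}
An infinite-dimensional topological vector space is rigid if its only continuous linear endomorphisms are the scalar multiples of the identity. In 1981, Kalton and Roberts found rigid subspaces of $L_p$ for $0\le p<1$. We settle the corresponding problem for quotients. There is one space of functions $E$, closed and Hilbertian in each of these spaces, such that $L_p/E$ is rigid for every $0\le p<1$. It follows from the construction that $L_p$ has continuum many rigid quotients with no non-zero operators between them. Moreover, for $0<p<1$, every strongly closed unital algebra of operators on a separable Banach space is isometrically the algebra of all operators on a quotient of $L_p$. The space $E$ is spanned by truncated Walsh functions indexed by the edges of graphs of large girth and large degree. The central fact about it is that every operator on $L_p$ leaving it invariant is scalar.
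\end{abstract}

\subjclass[2020]{46A16, 46E30, 47B38, 47L10}
\keywords{Rigid space, F-space, quasi-Banach space, quotient of $L_p$, algebra of operators}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

Our subject is the scarcity of operators on quotients of $L_p$ in the range $0\le p<1$.

An infinite-dimensional Hausdorff topological vector space is called \emph{rigid} if every continuous linear operator on it is a scalar multiple of the identity. A rigid space has no non-zero continuous functional, so it cannot be locally convex. Waelbroeck~\cite{Waelbroeck} constructed an incomplete example. The first rigid F-space\footnote{An \emph{F-space} is a complete metrizable topological vector space.} is due to Roberts, and Kalton and Roberts~\cite{KaltonRoberts} showed that $L_p$ has a rigid closed subspace for $0\le p<1$. We refer to~\cite{Sampler} for an account of these constructions and to~\cite{Sisson} for a later one.

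The quotients of $L_p$ were studied by Kalton and Peck~\cite{KaltonPeck}. They proved that, for a large class of subspaces $E$, every operator from $L_p$ to $L_p/E$ lifts to an operator on $L_p$. For $p=0$, this class was enlarged by Faber~\cite{Faber}. Thus the operators on many quotients can be described quite concretely. Still, the companion to the Kalton--Roberts theorem has, to the best of our knowledge, remained open for each $0\le p<1$:
\begin{center}
\emph{Does $L_p$ have a rigid quotient?}
\end{center}

The difficulty is that $L_p$ has very many operators, all of which can be composed with the quotient map. Any non-zero element of $L_p$ can be carried to any other by an operator. Consequently, $L_p/E$ fails to be rigid as soon as a single non-zero operator on $L_p$ vanishes on $E$. This rules out the closed span of the Rademacher functions, for instance, and it rules out the large class of subspaces that Allis~\cite{Allis} showed to be kernels of operators.

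We answer the question in the affirmative. The same subspace works for all $p$, and it is isomorphic to a Hilbert space.

\begin{mainthm}[Corollary~\ref{corollary:hilbertian} and Theorem~\ref{theorem:quotients}]\label{theorem:a}
There is a closed subspace $E$ of $L_2$ such that, for every $0\le p<1$, the topologies of $L_2$ and $L_p$ agree on $E$ and the quotient $L_p/E$ is rigid.
\end{mainthm}

In fact, we get continuum many rigid quotients with no non-zero operators between any two of them (Corollary~\ref{corollary:continuum}). Also, the additive group of $L_0/E$ has no non-trivial continuous unitary representation (Corollary~\ref{corollary:exotic}).

Theorem~\ref{theorem:a} realizes the scalar field as the algebra $\Op(X)$ of all operators on a quotient $X$ of $L_p$. A vector-valued version of the construction realizes many other algebras.

\begin{mainthm}[Theorem~\ref{theorem:realization}]\label{theorem:b}
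Let $0\le p<1$, and let $\mathcal{A}$ be a strongly closed unital algebra of operators on a non-zero separable Banach space. Then there are a separable Banach space $Y$ and a quotient $X$ of $L_p(Y)$ such that the algebra $\Op(X)$ is isomorphic to $\mathcal{A}$. If $p>0$, then the isomorphism is isometric and $X$ is isometric to a quotient of $L_p$.
\end{mainthm}

Theorem~\ref{theorem:b} covers every separable unital Banach algebra and every von Neumann algebra with separable predual (Corollary~\ref{corollary:algebras}). On a Banach space, the operators of finite rank prevent such a statement, and one tries instead to prescribe the operators modulo the compact ones; see~\cite{ArgyrosHaydon,Motakis,LiuShen}.

By way of the lifting theorem of Kalton and Peck, both theorems come down to a slightly stronger form of the following property of $E$.

\begin{mainthm}[Theorem~\ref{theorem:scalar}]\label{theorem:c}
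Let $0\le p<1$. Every operator $S$ on $L_p$ with $S(E)\subseteq E$ is a scalar multiple of the identity.
\end{mainthm}

Let us describe the mechanism behind Theorem~\ref{theorem:c}. By theorems of Kwapie\'n~\cite{Kwapien} and Kalton~\cite{Kalton}, the value $Sf(x)$ is the integral of $f$ against an atomic measure $\nu_x$. The space $E$ is an orthogonal sum of finite-dimensional blocks $H_k$, and $H_k$ is supported on a set $A_k$. Each block contains a finite family of functions that are small in $L_2$ and such that, at every point of $A_k$, one of them equals $1$. The sum of all the other blocks satisfies a moment inequality that forbids a family of this size from having such peaks, except on a small set. An atom of $\nu_x$ in $A_k$ can transport a peak to $x$, and the peak can then only come from $H_k$. This forces $x$ to lie in $A_k$. Letting $A_k$ vary, we find that $\nu_x$ is concentrated at $x$.

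The moment inequality is obtained by excluding short multiplicative relations among characters, a method that goes back to Rudin~\cite{Rudin}. Here the relations are cycles in graphs, and we use the graphs of large girth constructed by Erd\H{o}s~\cite{Erdos}. In passing to Theorem~\ref{theorem:b}, we encode an algebra by a family of invariant subspaces, a device familiar from the work of Brenner~\cite{Brenner} and Corner~\cite{Corner} on endomorphism rings.

The plan of the paper is the following. In Section~\ref{section:subspace}, we construct $E$ and prove the estimates that it satisfies. Section~\ref{section:rigidity} contains the proof of Theorem~\ref{theorem:c}. Theorem~\ref{theorem:a} and its corollaries are derived in Section~\ref{section:quotients}, and Theorem~\ref{theorem:b} in Section~\ref{section:algebras}. The two results on operators on $L_p$ that we take from the literature are stated in Appendix~\ref{appendix:operators}.

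\subsection*{Notation}

The scalar field $\K$ is either $\R$ or $\mathbb{C}$, and $\N=\{1,2,\ldots\}$. An \emph{operator} is a continuous linear map. We work on $\Omega\defeq\{-1,1\}^{\N}$ with the uniform product measure $\mu$, and we write $L_p$ for $L_p(\Omega,\mu)$, which is isomorphic to $L_p[0,1]$. The space $L_0$ carries the topology of convergence in measure. For a separable Banach space $Y$, the corresponding space of measurable $Y$-valued functions is denoted by $L_p(Y)$, and $g\otimes y$ stands for the function $x\mapsto g(x)y$. Recall that $L_p$ has no non-zero continuous linear functional if $0\le p<1$; see~\cite{Sampler}. The same holds for $L_p(Y)$, since the functions $g\otimes y$ span a dense subspace.

\section{A Hilbertian subspace}\label{section:subspace}

In this section, we define the space $E$ and prove two inequalities for its elements. The definition depends on a sequence of labeled sets and a sequence of graphs, which we now fix for the rest of the paper.

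Let $\mathcal{C}$ be the countable family of all clopen sets $A\subseteq\Omega$ with $\mu(A)\ge 1/2$. Choose sets $A_k\in\mathcal{C}$ and labels $c(k)\in\N$, for $k\in\N$, such that
\begin{itemize}
\item[(A1)] $A_k$ depends only on the coordinates $1,\ldots,k-1$;
\item[(A2)] for every $(j,A)\in\N\times\mathcal{C}$, there are infinitely many $k$ with $c(k)=j$ and $A_k=A$.
\end{itemize}
To do this, list $\N\times\mathcal{C}$ with each element repeated infinitely often, and insert enough copies of $(1,\Omega)$ before each term to ensure (A1).

Next, choose finite simple graphs with non-empty vertex sets $V_k$ and edge sets $\Gamma_k$ such that, writing $n_k\defeq|V_k|$ and $d_k\defeq|\Gamma_k|$,
\begin{itemize}
\item[(G1)] $\Gamma_k$ is bipartite and has no cycle of length at most $\max\{4,2n_1,\ldots,2n_{k-1}\}$;
\item[(G2)] $d_k\ge 4^{k+2}(2n_k+d_1+\dots+d_{k-1})$.
\end{itemize}
Such graphs can be chosen recursively. Indeed, by~\cite{Erdos}, there are finite graphs whose girth and chromatic number are both as large as we wish. A graph of large chromatic number has a subgraph of large minimum degree, and every graph has a bipartite subgraph containing at least half of its edges. So (G1) can be achieved with $d_k/n_k$ arbitrarily large, which gives (G2).

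We identify $V_1,V_2,\ldots$ with consecutive intervals partitioning $\N$. By (A1), the set $A_k$ then depends only on the coordinates in $V_1\cup\dots\cup V_{k-1}$.

\begin{definition}\label{definition:space}
For $k\in\N$ and an edge $e=\{s,t\}\in\Gamma_k$, define continuous functions on $\Omega$ by
\[
w_e(x)\defeq x_sx_t,\qquad h_e\defeq\one_{A_k}w_e .
\]
Let $H_k$ be the linear span of $\{h_e\mid e\in\Gamma_k\}$. For $J\subseteq\N$, let $E_J$ be the closed linear span in $L_2$ of the spaces $H_k$ with $c(k)\in J$. In particular, $E_\emptyset=\{0\}$. We put $E\defeq E_{\N}$, and we denote by $P_k$ the orthogonal projection of $E$ onto $H_k$.
\end{definition}

\begin{remark}\label{remark:orthogonal}
Let $e\in\Gamma_k$ and $e'\in\Gamma_l$ be distinct, with $l\le k$. Integrating first over the coordinates in $V_k$, we see that $\int h_e\,d\mu=0$ and $\int h_eh_{e'}\,d\mu=0$. Thus every element of $E$ has integral zero. Since $\|h_e\|_2^2=\mu(A_k)$, we also have
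\begin{equation}\label{eq:coefficients}
\tfrac12\sum\nolimits_e|\alpha_e|^2\,\le\,\Bigl\|\sum\nolimits_e\alpha_eh_e\Bigr\|_2^2\,\le\,\sum\nolimits_e|\alpha_e|^2
\end{equation}
for every finitely supported family of scalars $(\alpha_e)$.
\end{remark}

Large girth makes the functions $w_e$ behave like independent signs up to a high moment. Bipartiteness allows us to keep the resulting estimate after truncation.

\begin{lem}\label{lemma:moments}
Let $l\in\N$, and let $q\in\N$ be even. Suppose that none of the graphs $\Gamma_k$ with $k\ge l$ has a cycle of length at most $q$. Then every $f$ in the closed linear span in $L_2$ of $\bigcup_{k\ge l}H_k$ satisfies
\[
\|f\|_q\le\sqrt{2q}\,\|f\|_2 .
\]
\end{lem}

\begin{proof}
By Fatou's lemma, we may assume that $f=\sum_e\alpha_eh_e$ is a finite sum over edges in $\bigcup_{k\ge l}\Gamma_k$. Put $g\defeq\sum_e\alpha_ew_e$.

We first compare $f$ with $g$. For each $k$, fix one side $U_k\subseteq V_k$ of a bipartition of $\Gamma_k$. Define $\theta\colon\Omega\to\Omega$ by
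\[
\theta(x)_s\defeq\begin{cases}-x_s&\text{if $s\in U_k$ and $x\notin A_k$ for some $k$},\\ \phantom{-}x_s&\text{otherwise}.\end{cases}
\]
As $A_k$ depends only on the coordinates preceding $V_k$, induction on $k$ shows that $\theta$ induces a permutation of $\{-1,1\}^{V_1\cup\dots\cup V_k}$. Hence $\theta$ preserves $\mu$. Every $e\in\Gamma_k$ has exactly one endpoint in $U_k$, so $w_e\circ\theta$ equals $w_e$ on $A_k$ and $-w_e$ off $A_k$. It follows that $f=\frac12(g+g\circ\theta)$, and therefore $\|f\|_q\le\|g\|_q$.

Now let $e_1,\ldots,e_q\in\bigcup_{k\ge l}\Gamma_k$, and let $D$ be the set of edges that occur an odd number of times in this list. The integral of $w_{e_1}\cdots w_{e_q}$ is $1$ if every vertex has even degree in $D$, and it is $0$ otherwise. A non-empty set of edges in which all degrees are even contains a cycle. Since $|D|\le q$, our hypothesis shows that the integral is $1$ exactly when $D=\emptyset$. These are the mixed moments of independent symmetric signs $(\epsilon_e)$. Expanding $|g|^q=g^{q/2}\,\overline{g}^{\,q/2}$ and using Khintchine's inequality and~\eqref{eq:coefficients}, we obtain
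\[
\|g\|_q=\Bigl\|\sum\nolimits_e\alpha_e\epsilon_e\Bigr\|_q\le\sqrt q\,\Bigl(\sum\nolimits_e|\alpha_e|^2\Bigr)^{1/2}\le\sqrt{2q}\,\|f\|_2 .\qedhere
\]
\end{proof}

\begin{cor}\label{corollary:hilbertian}
For $0\le p<1$, the topologies of $L_p$ and $L_2$ agree on $E$. In particular, each $E_J$ is a closed subspace of $L_p$ isomorphic to a Hilbert space.
\end{cor}

\begin{proof}
By (G1), Lemma~\ref{lemma:moments} applies with $l=1$ and $q=4$. So $\|f\|_4^4\le 64\|f\|_2^4$ for all $f\in E$. The Paley--Zygmund inequality, applied to $|f|^2$, gives
\[
\mu\bigl(\bigl\{|f|\ge\tfrac12\|f\|_2\bigr\}\bigr)\ge\tfrac{9}{16}\cdot\tfrac{1}{64}\qquad(f\in E).
\]
Hence a sequence in $E$ that tends to zero in measure tends to zero in $L_2$. This proves the first assertion. The second follows because $E_J$ is complete.
\end{proof}

The next lemma separates one block from all the others. It says that a family of $2^{n_k}$ elements of $E$, with norms of order $d_k^{-1/2}$, is uniformly close to its projection onto $H_k$ at most points.

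\begin{lem}\label{lemma:maximal}
Let $k\in\N$ and $M\ge0$. Let $F\subseteq E$ be a non-empty set such that $|F|\le2^{n_k}$ and $\|f\|_2\le Md_k^{-1/2}$ for all $f\in F$. Then
\[
\int\max_{f\in F}|f-P_kf|\,d\mu\,\le\,2^{-k}M .
\]
\end{lem}

\begin{proof}
Put $q\defeq2n_k$ and $d\defeq d_1+\dots+d_{k-1}$. For $f\in F$, write $f-P_kf=f'+f''$, where
\[
f'\defeq\sum\nolimits_{l<k}P_lf,\qquad f''\defeq\sum\nolimits_{l>k}P_lf .
\]
Since $|h_e|\le1$, the Cauchy--Schwarz inequality and~\eqref{eq:coefficients} give $\|f'\|_\infty\le\sqrt{2d}\,\|f\|_2$. By (G1), no graph $\Gamma_l$ with $l>k$ has a cycle of length at most $q$, so Lemma~\ref{lemma:moments} gives $\|f''\|_q\le\sqrt{2q}\,\|f\|_2$. Using (G2), we get
\[
\|f-P_kf\|_q\le\bigl(\sqrt{2d}+\sqrt{2q}\bigr)Md_k^{-1/2}\le2M\Bigl(\frac{d+q}{d_k}\Bigr)^{1/2}\le2^{-k-1}M .
\]
As $|F|^{1/q}\le\sqrt2$, it follows that
\[
\int\max_{f\in F}|f-P_kf|\,d\mu\le\Bigl(\sum\nolimits_{f\in F}\|f-P_kf\|_q^q\Bigr)^{1/q}\le2^{-k}M .\qedhere
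\]
\end{proof}

The block $H_k$ itself contains a family of the size considered in Lemma~\ref{lemma:maximal} whose maximum is not small.

\begin{definition}\label{definition:peaks}
For $k\in\N$ and $u\in\{-1,1\}^{V_k}$, the \emph{peak function} $\pi_{k,u}\in H_k$ is
\[
\pi_{k,u}\defeq\frac1{d_k}\sum_{e=\{s,t\}\in\Gamma_k}u_su_t\,h_e .
\]
\end{definition}

\begin{remark}\label{remark:peaks}
The following are immediate from the definition and~\eqref{eq:coefficients}.
\begin{itemize}
\item[(i)] $|\pi_{k,u}|\le\one_{A_k}$ everywhere on $\Omega$.
\item[(ii)] If $y\in A_k$ and $u=y|_{V_k}$, then $\pi_{k,u}(y)=1$.
\item[(iii)] $\|\pi_{k,u}\|_2\le d_k^{-1/2}$.
\end{itemize}
\end{remark}

\section{Operator rigidity}\label{section:rigidity}

We now prove Theorem~\ref{theorem:c}. For the applications, it matters that the hypothesis is needed only on the blocks carrying one fixed label.

\begin{thm}\label{theorem:scalar}
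Let $0\le p<1$ and $j\in\N$. If $S$ is an operator on $L_p$ with $S(E_{\{j\}})\subseteq E$, then $S$ is a scalar multiple of the identity.
\end{thm}

\begin{proof}
Let $a_i$ and $\sigma_i$ be given for $S$ by Theorem~\ref{theorem:representation}. For almost every $x\in\Omega$,
\[
\nu_x\defeq\sum\nolimits_{i\in\N}a_i(x)\,\delta_{\sigma_i(x)}
\]
is a purely atomic $\K$-valued measure of finite total variation. For each bounded Borel function $f$, we have $Sf(x)=\int f\,d\nu_x$ almost everywhere.

By Corollary~\ref{corollary:hilbertian}, there is $M\ge0$ with $\|Sf\|_2\le M\|f\|_2$ for all $f\in E_{\{j\}}$. Put $K\defeq\{k\in\N\mid c(k)=j\}$. For $k\in K$ and $u\in\{-1,1\}^{V_k}$, let
\[
g_{k,u}\defeq P_kS\pi_{k,u}\in H_k .
\]
We regard $g_{k,u}$ as a continuous function on $\Omega$. It vanishes outside $A_k$. Define
\[
\epsilon_k(x)\defeq\max_{u\in\{-1,1\}^{V_k}}\Bigl|\int\pi_{k,u}\,d\nu_x-g_{k,u}(x)\Bigr|\qquad(k\in K).
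\]
By Remark~\ref{remark:peaks}(iii), Lemma~\ref{lemma:maximal} applies to the family of the functions $S\pi_{k,u}$, and it gives $\int\epsilon_k\,d\mu\le2^{-k}M$. Hence $\sum_{k\in K}\epsilon_k$ is integrable. So there is a set $\Omega_0\subseteq\Omega$ of full measure such that, for each $x\in\Omega_0$, the measure $\nu_x$ is defined and
\begin{equation}\label{eq:limit}
\epsilon_k(x)\longrightarrow0\qquad(k\to\infty,\ k\in K).
\end{equation}

\begin{claim}
For every $x\in\Omega_0$, the measure $\nu_x$ is a scalar multiple of $\delta_x$.
\end{claim}

\noindent\emph{Proof of Claim.}
Suppose not. As $\nu_x$ is purely atomic, there is $y\ne x$ with $a\defeq\nu_x(\{y\})\ne0$. For the same reason, there is a finite set $B_0\subseteq\Omega\setminus\{y\}$ such that $x\in B_0$ and
\[
|\nu_x|\bigl(\Omega\setminus(B_0\cup\{y\})\bigr)\le|a|/2 .
\]
Choose a clopen set $B\supseteq B_0$ with $y\notin B$ and $\mu(B)\le1/2$. Then $A\defeq\Omega\setminus B$ belongs to $\mathcal{C}$, and
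\[
x\notin A,\qquad y\in A,\qquad|\nu_x|(A\setminus\{y\})\le|a|/2 .
\]
By (A2), there are infinitely many $k\in K$ with $A_k=A$. Take such a $k$, and put $u\defeq y|_{V_k}$. Since $x\notin A_k$, we have $g_{k,u}(x)=0$. By Remark~\ref{remark:peaks}(i) and~(ii),
\[
\epsilon_k(x)\ge\Bigl|\int\pi_{k,u}\,d\nu_x\Bigr|\ge|a|-|\nu_x|(A\setminus\{y\})\ge|a|/2 .
\]
This contradicts~\eqref{eq:limit} and proves the claim.

\smallskip

Thus $\nu_x=m(x)\delta_x$ for $x\in\Omega_0$, where $m\defeq\sum_ia_i$. It remains to see that $m$ is almost everywhere constant. The set $K'\defeq\{k\in K\mid A_k=\Omega\}$ is infinite by (A2). For $k\in K'$, every element of $H_k$ depends only on the coordinates in $V_k$, and hence so does the function
\[
m_k(x)\defeq g_{k,\,x|_{V_k}}(x).
\]
Let $x\in\Omega_0$, $k\in K'$ and $u\defeq x|_{V_k}$. Then $\int\pi_{k,u}\,d\nu_x=m(x)$ by Remark~\ref{remark:peaks}(ii), so
\[
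|m(x)-m_k(x)|\le\epsilon_k(x).
\]
By~\eqref{eq:limit}, the function $m$ is almost everywhere the limit of the independent random variables $m_k$, $k\in K'$. Kolmogorov's zero--one law shows that $m$ equals a constant $\lambda$ almost everywhere. Therefore $Sf=\lambda f$ for all bounded Borel functions $f$, and these are dense in $L_p$.
\end{proof}

\section{Rigid quotients}\label{section:quotients}

Here we combine Theorem~\ref{theorem:scalar} with the lifting theorem. Throughout the section, $0\le p<1$. For $J\subseteq\N$, we denote by $Q_J\colon L_p\to L_p/E_J$ the quotient map, and we write $Q\defeq Q_{\N}$.

\begin{remark}\label{remark:dimension}
By Remark~\ref{remark:orthogonal}, the constant function $\one$ does not belong to $E$. So each $L_p/E_J$ is a non-zero F-space. It has no non-zero continuous linear functional, and hence it is infinite-dimensional.
\end{remark}

\begin{lem}\label{lemma:factor}
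Let $J\subseteq\N$ and $j\in\N$. Every operator $T\colon L_p\to L_p/E_J$ that vanishes on $E_{\{j\}}$ is a scalar multiple of $Q_J$.
\end{lem}

\begin{proof}
By Corollary~\ref{corollary:hilbertian} and Theorem~\ref{theorem:lifting}, we have $T=Q_JS$ for an operator $S$ on $L_p$. Then $S(E_{\{j\}})\subseteq E_J\subseteq E$, so $S$ is scalar by Theorem~\ref{theorem:scalar}.
\end{proof}

\begin{thm}\label{theorem:quotients}
Let $I,J\subseteq\N$ with $I\ne\emptyset$.
\begin{itemize}
\item[(i)] If $I\subseteq J$, then every operator from $L_p/E_I$ to $L_p/E_J$ is a scalar multiple of the canonical surjection.
\item[(ii)] If $I\nsubseteq J$, then every operator from $L_p/E_I$ to $L_p/E_J$ is zero.
\end{itemize}
In particular, $L_p/E_I$ is rigid, and so is $L_p/E$.
\end{thm}

\begin{proof}
Let $T\colon L_p/E_I\to L_p/E_J$ be an operator. For any $j\in I$, the operator $TQ_I$ vanishes on $E_{\{j\}}$. By Lemma~\ref{lemma:factor}, there is a scalar $\lambda$ with $TQ_I=\lambda Q_J$. This proves (i). If $I\nsubseteq J$, then there is $f\in E_I\setminus E_J$, and $\lambda Q_Jf=TQ_If=0$ forces $\lambda=0$. This proves (ii). The last assertion follows from (i), with $J=I$, and Remark~\ref{remark:dimension}.
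\end{proof}

\begin{cor}\label{corollary:continuum}
There is a family of continuum many rigid quotients of $L_p$ by Hilbertian subspaces such that every operator between two distinct members is zero.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theorem:quotients} to the sets $I\subseteq\N$ that contain exactly one of $2n-1$ and $2n$ for each $n\in\N$.
\end{proof}

A topological group is \emph{exotic} if all its strongly continuous unitary representations are trivial. The notion, and the argument relating it to operators into $L_0$ that we repeat below, are due to Herer and Christensen~\cite{HererChristensen}.

\begin{cor}\label{corollary:exotic}
Every operator from $L_p/E$ to $L_p$ is zero. The additive group of $L_0/E$ is exotic.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{theorem:quotients}(ii) with $I=\N$ and $J=\emptyset$.

Let $\rho$ be a strongly continuous unitary representation of $X\defeq L_0/E$. We may assume that $\rho$ is cyclic, so that it acts on a separable Hilbert space. By the spectral theorem, we may then assume that $\rho$ acts by multiplication operators on $L_2(\nu;\mathbb{C})$, where $\nu$ is a probability measure on a standard Borel space. By Stone's theorem, for each $x\in X$ there is a unique $Rx\in L_0(\nu;\R)$ such that $\rho(tx)$ is multiplication by $\exp(itRx)$ for all $t\in\R$. Uniqueness implies that $R$ is $\R$-linear. If $x_n\to0$, then $\int\exp(itRx_n)\,d\nu\to1$ for every $t$, so $Rx_n\to0$ in measure by L\'evy's continuity theorem. Thus $R$ is continuous.

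The space $L_0(\nu;\K)$ embeds into $L_0$. We apply the first assertion to $R$ if $\K=\R$, and to $x\mapsto Rx-iR(ix)$ if $\K=\mathbb{C}$. In both cases we get $R=0$, so $\rho$ is trivial.
\end{proof}

\section{Algebras of operators}\label{section:algebras}

This section contains the proof of Theorem~\ref{theorem:b}. We first realize the algebra of all operators that preserve a given sequence of subspaces. Scalar functionals will reduce the analysis to Lemma~\ref{lemma:factor}, so no vector-valued moment inequality is needed.

\begin{definition}\label{definition:vector}
Let $0\le p<1$, let $Y$ be a separable Banach space, and let $\mathcal{W}=(W_j)_{j\in\N}$ be a sequence of closed subspaces of $Y$ with $W_1=Y$. Put
\[
\operatorname{Alg}(\mathcal{W})\defeq\{R\in\Op(Y)\mid R(W_j)\subseteq W_j\text{ for all }j\in\N\}.
\]
For $y^*\in Y^*$, let $J(y^*)\defeq\{j\in\N\mid y^*|_{W_j}\ne0\}$. Define
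\[
Z\defeq\{f\in L_p(Y)\mid y^*\circ f\in E_{J(y^*)}\text{ for all }y^*\in Y^*\}.
\]
By Corollary~\ref{corollary:hilbertian}, this is a closed subspace of $L_p(Y)$. We put $X_p(\mathcal{W})\defeq L_p(Y)/Z$, and we write $[f]$ for the class of $f\in L_p(Y)$.
\end{definition}

\begin{remark}\label{remark:vector}
(i) Let $j\in\N$, $g\in E_{\{j\}}\setminus\{0\}$ and $y\in Y$. Then $g\otimes y\in Z$ if and only if every $y^*\in Y^*$ vanishing on $W_j$ vanishes at $y$. By the Hahn--Banach theorem, this happens if and only if $y\in W_j$.

(ii) If $R\in\operatorname{Alg}(\mathcal{W})$, then $J(y^*\circ R)\subseteq J(y^*)$ for all $y^*\in Y^*$. Hence $R\circ f\in Z$ whenever $f\in Z$, and $\widehat R[f]\defeq[R\circ f]$ defines an operator $\widehat R$ on $X_p(\mathcal{W})$.
\end{remark}

\begin{prop}\label{proposition:alg}
In the setting of Definition~\ref{definition:vector}, the map $R\mapsto\widehat R$ is an algebra isomorphism from $\operatorname{Alg}(\mathcal{W})$ onto $\Op(X_p(\mathcal{W}))$. It is isometric if $p>0$.
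\end{prop}

\begin{proof}
Write $X\defeq X_p(\mathcal{W})$. The map is clearly a unital algebra homomorphism. For $y\in Y$ and $y^*\in Y^*$, consider the operators
\begin{align*}
\iota_y\colon L_p&\longrightarrow X,& g&\longmapsto[g\otimes y],\\
\tau_{y^*}\colon X&\longrightarrow L_p/E,& [f]&\longmapsto Q(y^*\circ f).
\end{align*}
For $R\in\operatorname{Alg}(\mathcal{W})$, we have
\begin{equation}\label{eq:slice}
\tau_{y^*}\widehat R\,\iota_y=y^*(Ry)\,Q .
\end{equation}
Since $Q\ne0$, this shows that the map is injective. Suppose that $p>0$. Then $\|\iota_y\|\le\|y\|$, $\|\tau_{y^*}\|\le\|y^*\|$ and $\|Q\|=1$, so~\eqref{eq:slice} gives $\|R\|\le\|\widehat R\|$. The reverse inequality is clear.

To prove surjectivity, fix $T\in\Op(X)$. As $W_1=Y$, each $\iota_y$ vanishes on $E_{\{1\}}$ by Remark~\ref{remark:vector}(i). By Lemma~\ref{lemma:factor}, there are unique scalars $\beta(y,y^*)$ such that
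\begin{equation}\label{eq:beta}
\tau_{y^*}T\iota_y=\beta(y,y^*)\,Q\qquad(y\in Y,\ y^*\in Y^*).
\end{equation}
By uniqueness, $\beta$ is bilinear.

\begin{claim}
There is $R\in\Op(Y)$ with $\beta(y,y^*)=y^*(Ry)$ for all $y\in Y$ and $y^*\in Y^*$.
\end{claim}

\noindent\emph{Proof of Claim.}
Fix $y\in Y$, and choose $f\in L_p(Y)$ with $[f]=T[\one\otimes y]$. Evaluating~\eqref{eq:beta} at $\one$, we get
\[
y^*\circ f\in\beta(y,y^*)\one+E\qquad(y^*\in Y^*).
\]
Suppose that $y_n^*\to0$ in the weak$^*$ topology. Then $y_n^*\circ f\to0$ pointwise, and hence in $L_0$. Since $E$ is closed in $L_0$ and $\one\notin E$, it follows that $\beta(y,y_n^*)\to0$. So $\beta(y,\cdot)$ is weak$^*$ sequentially continuous. As $Y$ is separable, the Krein--\v{S}mulian theorem implies that $\beta(y,\cdot)$ is evaluation at a point $Ry\in Y$.

The resulting map $R\colon Y\to Y$ is linear. For each $y^*\in Y^*$, the identity
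\[
y^*(Ry)\,Q\one=\tau_{y^*}T[\one\otimes y]
\]
shows that $y^*\circ R$ is continuous. By the closed graph theorem, $R$ is bounded. This proves the claim.

\smallskip

Now consider the operator
\[
U\colon L_p(Y)\longrightarrow X,\qquad f\longmapsto T[f]-[R\circ f].
\]
By~\eqref{eq:beta} and the claim, each $\tau_{y^*}U$ vanishes on all functions $g\otimes y$, and hence on $L_p(Y)$. In other words, $U$ takes its values in $Z'/Z$, where
\[
Z'\defeq\{f\in L_p(Y)\mid y^*\circ f\in E\text{ for all }y^*\in Y^*\}.
\]
The continuous linear functionals on $Z'/Z$ separate its points. To see this, let $f_0\in Z'\setminus Z$. There is $y^*\in Y^*$ with $y^*\circ f_0\in E\setminus E_{J(y^*)}$. So there are $k\in\N$ with $c(k)\notin J(y^*)$ and $e\in\Gamma_k$ such that the functional
\[
Z'\longrightarrow\K,\qquad f\longmapsto\int(y^*\circ f)\,h_e\,d\mu
\]
does not vanish at $f_0$. This functional vanishes on $Z$, and it is continuous by Corollary~\ref{corollary:hilbertian}.

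As $L_p(Y)$ has no non-zero continuous linear functional, we conclude that $U=0$. That is, $T[f]=[R\circ f]$ for all $f\in L_p(Y)$. In particular, $R\circ f\in Z$ whenever $f\in Z$. Let $j\in\N$ and $y\in W_j$, and pick a non-zero $g\in E_{\{j\}}$. By Remark~\ref{remark:vector}(i), we have $g\otimes y\in Z$, hence $g\otimes Ry\in Z$, and hence $Ry\in W_j$. Thus $R\in\operatorname{Alg}(\mathcal{W})$ and $T=\widehat R$.
\end{proof}

The next lemma is the usual amplification argument, together with the observation that countably many subspaces suffice. Strong closedness refers to the strong operator topology, and a unital algebra of operators is one that contains the identity operator.

\begin{lem}\label{lemma:amplification}
Let $\mathcal{A}$ be a strongly closed unital algebra of operators on a non-zero separable Banach space $Y_0$, and let $Y\defeq\ell_1(Y_0)$. There is a sequence $\mathcal{W}$ of closed subspaces of $Y$, starting with $Y$, such that $\operatorname{Alg}(\mathcal{W})$ is isometrically isomorphic to $\mathcal{A}$.
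\end{lem}

\begin{proof}
For $B\in\Op(Y_0)$, let $B^{\infty}\in\Op(Y)$ act as $B$ in every coordinate. The map $B\mapsto B^\infty$ is an isometric algebra homomorphism. For $\mathbf{y}\in Y$ of finite support, let $W_{\mathbf{y}}$ be the closure of $\{B^\infty\mathbf{y}\mid B\in\mathcal{A}\}$. This subspace contains $\mathbf{y}$ and is invariant under $B^\infty$ for every $B\in\mathcal{A}$. The sets
\[
O_{\mathbf{y}}\defeq\{B\in\Op(Y_0)\mid B^\infty\mathbf{y}\notin W_{\mathbf{y}}\}
\]
are strongly open, and their union is $\Op(Y_0)\setminus\mathcal{A}$ because $\mathcal{A}$ is strongly closed. Each ball in $\Op(Y_0)$ is second countable in the strong operator topology. Hence there is a countable set $D$ of finitely supported vectors with $\bigcup_{\mathbf{y}\in D}O_{\mathbf{y}}=\Op(Y_0)\setminus\mathcal{A}$.

Let $\mathcal{W}$ list $Y$, followed by these subspaces:
\begin{itemize}
\item[---] for each $n\in\N$, the vectors supported on $\{n\}$;
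\item[---] for each $n\ge2$, the vectors supported on $\{1,n\}$ whose entries at $1$ and $n$ agree;
\item[---] the spaces $W_{\mathbf{y}}$ for $\mathbf{y}\in D$.
\end{itemize}
An operator on $Y$ preserves the subspaces of the first two kinds exactly when it has the form $B^\infty$. It then preserves those of the third kind exactly when $B\in\mathcal{A}$.
\end{proof}

\begin{thm}\label{theorem:realization}
Let $0\le p<1$, and let $\mathcal{A}$ be a strongly closed unital algebra of operators on a non-zero separable Banach space. Then there are a separable Banach space $Y$ and a quotient $X$ of $L_p(Y)$ such that the algebra $\Op(X)$ is isomorphic to $\mathcal{A}$. If $p>0$, then the isomorphism is isometric and $X$ is isometric to a quotient of $L_p$.
\end{thm}

\begin{proof}
Take $Y$ and $\mathcal{W}$ from Lemma~\ref{lemma:amplification}, and put $X\defeq X_p(\mathcal{W})$. In view of Proposition~\ref{proposition:alg}, it only remains to show that $L_p(Y)$ is isometric to a quotient of $L_p$ when $p>0$. Let $(y_n)_{n\in\N}$ be dense in the unit sphere of $Y$. The operator
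\[
\ell_p(L_p)\longrightarrow L_p(Y),\qquad(g_n)_{n\in\N}\longmapsto\sum\nolimits_{n}g_n\otimes y_n
\]
is a contraction. The image of the unit ball contains every simple function of quasi-norm at most $1$ whose values are multiples of the vectors $y_n$. So this image is dense in the unit ball of $L_p(Y)$. By completeness, the operator maps the open unit ball onto the open unit ball. Finally, $\ell_p(L_p)$ is isometric to $L_p$.
\end{proof}

\begin{cor}\label{corollary:algebras}
Let $0<p<1$. Each of the following is isometrically isomorphic to the algebra of all operators on some quotient of $L_p$:
\begin{itemize}
\item[(i)] any separable Banach algebra with a unit of norm one;
\item[(ii)] any von Neumann algebra with separable predual, if $\K=\mathbb{C}$.
\end{itemize}
\end{cor}

\begin{proof}
In case (i), the left regular representation is isometric. Its range is the commutant of the right multiplications, so it is strongly closed. In case (ii), the algebra is isometrically isomorphic to a strongly closed unital algebra of operators on a separable Hilbert space. Now apply Theorem~\ref{theorem:realization}.
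\end{proof}

\appendix

\section{Operators on \texorpdfstring{$L_p$}{Lp}}\label{appendix:operators}

We state the two known theorems used above, in the form in which we need them. They transfer from $[0,1]$ to $\Omega$ by a measure-preserving Borel isomorphism.

\begin{thm}[Kwapie\'n~\cite{Kwapien} for $p=0$; Kalton~\cite{Kalton} for $p>0$]\label{theorem:representation}
Let $0\le p<1$, and let $S$ be an operator on $L_p$. There are measurable maps $a_i\colon\Omega\to\K$ and $\sigma_i\colon\Omega\to\Omega$, for $i\in\N$, such that $\sum_i|a_i|<\infty$ almost everywhere and, for every bounded Borel function $f$ on $\Omega$,
\[
Sf(x)=\sum\nolimits_{i\in\N}a_i(x)f(\sigma_i(x))\qquad\text{for almost every }x\in\Omega .
\]
\end{thm}

The original theorems give more. For almost every $x$, only finitely many $a_i(x)$ are non-zero if $p=0$, and $\sum_i|a_i(x)|^p<\infty$ if $p>0$.

\begin{thm}[Kalton--Peck~\cite{KaltonPeck}]\label{theorem:lifting}
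Let $0\le p<1$, and let $N$ be a closed subspace of $L_p$ that is isomorphic to a Banach space. Then every operator from $L_p$ to $L_p/N$ is the composition of an operator on $L_p$ with the quotient map.
\end{thm}

Again, more is proved in~\cite{KaltonPeck}. It suffices that $N$ be locally bounded if $p=0$, and that it admit an equivalent $q$-norm for some $q>p$ if $p>0$. See also~\cite{Sampler,Faber}.

\begin{remark}\label{remark:complex}
In both theorems, the complex case follows from the real one. For Theorem~\ref{theorem:representation}, write the restriction of $S$ to real functions as $S_1+iS_2$, with real operators $S_1$ and $S_2$, and combine their representations. For Theorem~\ref{theorem:lifting}, note that complex $L_p$, viewed as a real space, is isomorphic to real $L_p$. So a complex-linear operator into $L_p/N$ has a real-linear lifting $S$, and then $f\mapsto\frac12(Sf-iS(if))$ is a complex-linear lifting.
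\end{remark}

\end{document}
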